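\documentclass[12pt]{article}

\usepackage[margin=1.17in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}

\title{\textbf{A short proof of the classification for the boundary Yamabe equation with an isolated singularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Liao and Xiong showed that the nonstationary singular solutions of the boundary Yamabe equation on the punctured half-space are periodic in cylindrical variables, and that they form one real-analytic family indexed by the Hamiltonian energy. We give a short proof of this theorem for all $n\ge3$. The main step is a uniqueness statement for a linear Robin problem, which we derive from a single Rellich identity with explicit weights. This identity replaces the spectral gap estimates and the sharp pointwise bounds of the earlier proofs.
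\end{abstract}

\section{Introduction}

Singular solutions of the Yamabe equation on $\R^n\setminus\{0\}$ are radial, so their classification comes down to uniqueness for an initial value problem. For the boundary Yamabe equation, symmetry leaves two variables. The purpose of this paper is to show that one integration by parts supplies the uniqueness that is needed.

Let $n\ge3$, write $X=(x,y)\in\R^{n-1}\times\R$, and set
\[
a=\frac{n-2}{2},\qquad p=\frac{n}{n-2}=1+\frac1a .
\]
The boundary Yamabe equation on $\R^n_+=\{y>0\}$ is
\begin{equation}\label{eq:halfspace}
\begin{cases}
\Delta U=0&\text{in }\R^n_+,\\
-\partial_yU=U^p&\text{on }\R^{n-1}\setminus\{0\}.
\end{cases}
\end{equation}
By Li--Zhu \cite{LiZhu}, its positive solutions with a removable singularity are the bubbles
\begin{equation}\label{eq:bubble}
U(x,y)=\left(\frac{(n-2)\mu}{|x-x_0|^2+(y+\mu)^2}\right)^{a},
\qquad \mu>0,\quad x_0\in\R^{n-1}.
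\end{equation}
By Caffarelli--Jin--Sire--Xiong \cite{CJSX}, all other positive solutions depend only on $(|x|,y)$ and are comparable to $|X|^{-a}$. Put
\[
X=e^{-t}(\sin\theta\,\omega',\cos\theta),\qquad U(X)=a^a|X|^{-a}v(t,\theta),
\]
where $0\le\theta\le\pi/2$ and $\omega'\in\mathbb S^{n-2}$. With $m(\theta)=\sin^{n-2}\theta$, the equation becomes
\begin{equation}\label{eq:cylinder}
\begin{cases}
\mathcal Lv:=v_{tt}+m^{-1}(mv_\theta)_\theta-a^2v=0&\text{in }\R\times(0,\pi/2),\\
v_\theta(t,\pi/2)=a\,v(t,\pi/2)^p,\quad v_\theta(t,0)=0&\text{for }t\in\R.
\end{cases}
\end{equation}
Throughout, functions of $(t,\theta)$ are regarded as axially symmetric functions on $\R\times\overline{\mathbb S^{n-1}_+}$, and smoothness is meant in this sense. Positive solutions are smooth by elliptic regularity. We write $w(t)=v(t,\pi/2)$ for the boundary trace. Along any solution, the Hamiltonian
\begin{equation}\label{eq:hamiltonian}
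\mathcal H(v)=\frac12\int_0^{\pi/2}m\bigl(v_t^2-v_\theta^2-a^2v^2\bigr)\dd\theta+\frac{a}{p+1}w^{p+1}
\end{equation}
is independent of $t$, as one sees by testing \eqref{eq:cylinder} with $mv_t$.

The bubbles with $x_0=0$ have the profiles
\[
v_{\mathrm{bub}}^s(t,\theta)=\bigl(\cosh(t-s)+\cos\theta\bigr)^{-a},\qquad s\in\R,
\]
which decay at infinity and so have energy $0$. There is also exactly one positive stationary solution $v_c$. Its energy $H_c<0$ and its linearized frequency $\kappa_c>0$ are recalled in Section~\ref{sec:stationary}. We prove the following theorem of Jin--Liao--Xiong \cite[Theorem~1.1]{JLX}.

\begin{theorem}\label{thm:main}
The energy of a positive bounded solution of \eqref{eq:cylinder} lies in $[H_c,0]$. The only such solution of energy $H_c$ is $v_c$, and those of energy $0$ are the $v^s_{\mathrm{bub}}$. For each $H\in(H_c,0)$, those of energy $H$ are exactly the translates in $t$ of one nonstationary periodic solution $v_H$.

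Normalize $v_H$ so that its trace is maximal at $t=0$, and denote its least period by $T(H)$. Then the following hold.
\begin{enumerate}
\item $v_H$ is even in $t$, and $(v_H)_t<0$ on $(0,T(H)/2)\times[0,\pi/2]$.
\item For each integer $j\ge0$, the map $H\mapsto\bigl(T(H),v_H(T(H)\,\cdot,\cdot)\bigr)$ is real analytic from $(H_c,0)$ into $\R\times H^j((\R/\mathbb Z)\times\mathbb S^{n-1}_+)$.
\item As $H\downarrow H_c$, we have $T(H)\to2\pi/\kappa_c$, and $v_H(T(H)\,\cdot,\cdot)\to v_c$ smoothly.
\item As $H\uparrow0$, we have $T(H)\to\infty$, and $v_H\to v^0_{\mathrm{bub}}$ smoothly on compact cylinders.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:halfspace} is the fractional Yamabe equation of order $1/2$. In the fractional setting, DelaTorre--Gonz\'alez \cite{DG} found the conserved Hamiltonian, DelaTorre--del Pino--Gonz\'alez--Wei \cite{DDGW} obtained periodic solutions variationally, and Andrade--DelaTorre--do \'O--Ratzkin--Wei \cite{ADORW} treated orders close to $1$. The proof of Theorem~\ref{thm:main} in \cite{JLX} starts from a sharp gradient estimate, which gives $w\le1$. It then splits solutions of a linear Robin problem along a time-dependent principal eigenfunction, compares the speed of this eigenfunction with a spectral gap, and builds a two-dimensional weighted linear theory. Periodicity and uniqueness follow from local rigidity of the energy levels and a count of orbits. For extensions to other fractional orders, see Andrade--DelaTorre--K\"onig--Ratzkin--Wei--Yang \cite{ADKRWY} and the references there.

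The work closest to ours is that of Bogo \cite{Bogo}, who independently classified the solutions by their necksize. He reduces the problem to uniqueness for even and for odd solutions of the Robin problem with an even coefficient. This gives a reflection symmetry at each critical point of $w$, hence periodicity, and it allows continuation in the necksize. The scheme resembles those of van den Berg \cite{vdB} and Frank--K\"onig \cite{FK} for fourth-order ODEs. Its difficulty lies in the linear uniqueness statement, whose proof in \cite{Bogo} occupies three appendices. That proof uses the sharp bound on $w$, a spectral splitting together with second-order trace inequalities for $n\ge5$, and a separate contraction argument for $n=3,4$. The even case also appears in \cite[Lemma~A.1]{JLX}, again with a spectral proof.

We follow Bogo's scheme. Our contribution is an elementary proof of the linear statement, Proposition~\ref{prop:linear}, which covers both parities and all dimensions at once. We divide an even solution by $\cosh at$ and an odd solution by $\sinh at$. For the quotient we write down a vector field whose divergence is nonpositive and whose outward flux is nonnegative. The multiplier comes from the radial monotonicity formula of Cabr\'e--Sire \cite{CS} and Frank--Lenzmann--Silvestre \cite{FLS}; what is new is the choice of the two quotients and of the weights. The argument requires no upper bound on the Robin coefficient. It needs only the inequality $|w'|\le aw$, which says that $U$ and its Kelvin transform decrease radially along the boundary.

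The same proposition handles the bifurcation from $v_c$ and the monotonicity of the energy, and the sharp bound $w\le1$ comes out as a consequence. Apart from standard elliptic theory and the implicit function theorem, we quote only the results of \cite{LiZhu,CJSX} stated in Theorem~\ref{thm:alternative}, on which both earlier proofs also rest. The further theorems of \cite{JLX}, on nonaxial linearized solutions and on local asymptotics, are not discussed here.

Section~\ref{sec:linear} contains the a priori estimates and the linear uniqueness statement. In Section~\ref{sec:family} we prove periodicity, construct the family of periodic solutions, and show that the energy parametrizes it.

\section{A priori estimates and linear uniqueness}\label{sec:linear}

Let $\mathcal S$ be the set of positive bounded solutions of \eqref{eq:cylinder}. It is invariant under translations and reflections in $t$.

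We use the maximum principle in the following form. Let $I\subset\R$ be an open interval, possibly unbounded. If $h$ is a bounded solution of $\mathcal Lh=0$ in $I\times\mathbb S^{n-1}_+$ and $h\ge0$ on the boundary, then either $h\equiv0$ or $h>0$ in the interior, which includes the pole $\theta=0$. For unbounded $I$ this follows by considering $h+\varepsilon\cosh at$ and letting $\varepsilon\downarrow0$.

\subsection{The stationary solution and its frequency}\label{sec:stationary}

Let $f_0(\theta)>0$ be the regular solution of $(mf_0')'=a^2mf_0$ with $f_0(\pi/2)=1$, and put $b_0=f_0'(\pi/2)=a^2\int_0^{\pi/2}mf_0\dd\theta>0$. A stationary solution is a multiple of $f_0$, so the only one in $\mathcal S$ is
\[
v_c=w_cf_0,\qquad\text{where}\quad aw_c^{p-1}=b_0 .
\]
Integration by parts gives $H_c:=\mathcal H(v_c)=-\bigl(\frac12-\frac1{p+1}\bigr)aw_c^{p+1}<0$.

Linearization at $v_c$ leads to the eigenvalue problem
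\[
-m^{-1}(m\phi')'+a^2\phi=\lambda\phi,\qquad \phi'(0)=0,\qquad\phi'(\pi/2)=pb_0\,\phi(\pi/2).
\]
Its quadratic form takes the value $(1-p)b_0<0$ at $f_0$. The lowest eigenvalue can therefore be written as $-\kappa_c^2$ with $\kappa_c>0$. Let $\phi_c>0$ be its eigenfunction with $\phi_c(\pi/2)=1$.

\subsection{Trace estimates and compactness}

The next statement combines \cite[Theorem~1.1]{CJSX} with the Liouville theorem of \cite{LiZhu}.

\begin{theorem}[\cite{LiZhu,CJSX}]\label{thm:alternative}
Let $U$ be a positive solution of \eqref{eq:halfspace}, smooth on $\overline{\R^n_+}\setminus\{0\}$. Then either $U$ has the form \eqref{eq:bubble}, or $\liminf_{x\to0}|x|^aU(x,0)>0$.
\end{theorem}

For $v\in\mathcal S$, the maximum principle gives
\begin{equation}\label{eq:comparison}
(\inf w)f_0\le v\le(\sup w)f_0 .
\end{equation}
Applying Theorem~\ref{thm:alternative} to the profiles $v(t,\theta)$ and $v(-t,\theta)$, we conclude that
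\begin{equation}\label{eq:alternative}
\text{either}\quad v=v^s_{\mathrm{bub}}\ \text{ for some }s,\qquad\text{or}\quad\inf v>0 .
\end{equation}

The following bound comes from the method of moving spheres of \cite{LiZhu,CJSX}. We include the standard argument.

\begin{lemma}\label{lem:gradient}
Every $v\in\mathcal S$ satisfies $|w'|\le aw$.
\end{lemma}

\begin{proof}
This is clear for bubbles, so by \eqref{eq:alternative} we may assume that $U\ge c|X|^{-a}$ with $c>0$. Fix $z\in\partial\R^n_+\setminus\{0\}$. For $0<\lambda<|z|$, let $B_\lambda^+=\{X\in\R^n_+:|X-z|<\lambda\}$ and
\[
U_\lambda(X)=\left(\frac{\lambda}{|X-z|}\right)^{2a}U\left(z+\frac{\lambda^2(X-z)}{|X-z|^2}\right).
\]
The function $U_\lambda$ satisfies the same equations as $U$, except at $z$ and at the image of $0$ under the inversion, where it tends to $+\infty$. Thus $\varphi=(U-U_\lambda)_+$ is Lipschitz in $B_\lambda^+$, and it vanishes near these two points and on $|X-z|=\lambda$. Let $A_\lambda$ be the subset of the flat boundary of $B_\lambda^+$ where $\varphi>0$. Testing with $\varphi$ and using the H\"older and Sobolev trace inequalities, we get
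\[
\int_{B_\lambda^+}|\nabla\varphi|^2\le p\int_{A_\lambda}U^{p-1}\varphi^2
\le C_n\left(\int_{A_\lambda}U^{p+1}\right)^{\frac1{n-1}}\int_{B_\lambda^+}|\nabla\varphi|^2 .
\]
Hence $U\le U_\lambda$ in $B_\lambda^+$ whenever $\int_{A_\lambda}U^{p+1}$ is small, and in particular for small $\lambda$.

The set of $\lambda\in(0,|z|)$ for which $U\le U_\lambda$ in $B_\lambda^+$ is relatively closed. If $\lambda_0$ belongs to it, the strong maximum principle and Hopf's lemma give $U<U_{\lambda_0}$ on the open flat boundary of $B^+_{\lambda_0}$. Then $|A_\lambda|\to0$ as $\lambda\to\lambda_0$, so the set is also open. It is therefore all of $(0,|z|)$.

Write $u(|x|)=U(x,0)$. Comparing the normal derivatives of $U$ and $U_\lambda$ at the point of $\{|X-z|=\lambda\}$ nearest to $0$ gives $u'(r)\le au(r)/\lambda$, where $r=|z|-\lambda$. Letting $\lambda,|z|\to\infty$ with $r$ fixed, we find $u'\le0$, that is, $w'\ge-aw$. Reflection in $t$ gives $w'\le aw$.
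\end{proof}

As in \cite[(2.4)]{ADKRWY}, such a gradient bound yields a universal upper bound.

\begin{lemma}\label{lem:compact}
Every $v\in\mathcal S$ satisfies $v\le C_n$ and has bounded derivatives of all orders. A sequence $v_i\in\mathcal S$ with $\inf_iw_i(0)>0$ has a subsequence that converges smoothly on compact cylinders to an element of $\mathcal S$.
\end{lemma}

\begin{proof}
The bounded function $\bar v(t)=\int_0^{\pi/2}mv\dd\theta$ solves $-\bar v''+a^2\bar v=aw^p$. By Lemma~\ref{lem:gradient}, $w(s)\ge w(t)e^{-a|t-s|}$. Together with \eqref{eq:comparison}, this gives
\[
C_n\sup w\ge\bar v(t)=\frac12\int_\R e^{-a|t-s|}w(s)^p\dd s\ge\frac{w(t)^p}{2a+1}.
\]
Since $p>1$, both $w$ and $v$ are bounded in terms of $n$. The Neumann data $aw^p$ are then uniformly Lipschitz. Iterating the local Schauder estimates, we bound each derivative of $v$ on $\{|t-t_0|\le R\}$ in terms of its order, $n$, $R$, and a positive lower bound for $w(t_0)$. This proves compactness, and it gives bounded derivatives when $\inf v>0$. For bubbles the boundedness of the derivatives is explicit.
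\end{proof}

The linear problem that we need is
\begin{equation}\label{eq:linear}
\mathcal Lh=0,\qquad h_\theta(t,\pi/2)=b(t)h(t,\pi/2).
\end{equation}
Call a smooth function $h(t,\theta)$ \emph{tempered} if $h$, $h_t$ and $h_\theta$ grow at most polynomially in $t$. If $v_1,v_2\in\mathcal S$, then $v_1-v_2$ is a tempered solution of \eqref{eq:linear} with
\begin{equation}\label{eq:secant}
b=ap\int_0^1\bigl(\tau w_1+(1-\tau)w_2\bigr)^{1/a}\dd\tau .
\end{equation}
For $v_1=v_2=v$ this is the coefficient $apw^{p-1}$ of the linearized equation, which has $v_t$ as a tempered solution. The inequality $|w'|\le aw$ passes to convex combinations, so in all cases
\begin{equation}\label{eq:b}
b>0,\qquad|b'|\le b .
\end{equation}

\subsection{Uniqueness for the linear equation}

\begin{proposition}\label{prop:linear}
Let $b\in C^1(\R)$ be even and nonnegative, with $b'\le b$ on $(0,\infty)$. If $h$ is a tempered solution of \eqref{eq:linear} and
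\[
h(0,\pi/2)=h_t(0,\pi/2)=0,
\]
then $h\equiv0$.
\end{proposition}

\begin{proof}
The even and odd parts of $h$ in $t$ satisfy the same hypotheses, so we may assume that $h$ is even or odd. Define
\[
\begin{array}{lll}
\sigma=\cosh at,\quad&N=\sigma^2&\text{if $h$ is even},\\[1mm]
\sigma=\sinh at,\quad&N=\sigma^2+\frac12\cos^2\theta\quad&\text{if $h$ is odd},
\end{array}
\]
and set $f=h/\sigma$ and $\rho=m\sigma^2$. In both cases $f$ is smooth and even in $t$, has bounded gradient, and satisfies $f(0,\pi/2)=0$. Indeed, $f(0,\theta)=h_t(0,\theta)/a$ in the odd case. In this proof $\nabla$ and $\Div$ are the Euclidean operators in the half-strip $Q=(0,\infty)\times(0,\pi/2)$ of the $(t,\theta)$-plane. Since $\sigma''=a^2\sigma$,
\begin{equation}\label{eq:f}
\Div(\rho\nabla f)=m\sigma\mathcal Lh=0,\qquad f_\theta(t,\pi/2)=b(t)f(t,\pi/2).
\end{equation}

\emph{The identity.} Let
\[
Y=e^{-t}(\sin\theta,\cos\theta),\qquad
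P=(Y\cdot\nabla f)\nabla f-\tfrac12|\nabla f|^2Y,\qquad
J=\frac{\rho}{N}P .
\]
Expanding the square shows that $|P|=\frac12e^{-t}|\nabla f|^2$. By \eqref{eq:f},
\[
\Div(\rho P)=\rho\Bigl(\nabla f\cdot(DY)\nabla f-\tfrac12|\nabla f|^2\Div Y\Bigr)-\tfrac12|\nabla f|^2\,Y\cdot\nabla\rho .
\]
The first term on the right vanishes, because the symmetric part of $DY$ is $-e^{-t}\sin\theta$ times the identity. Also $Y\cdot\nabla\rho=2ae^{-t}\rho\,G$, where
\[
G=\chi\sin\theta+\frac{\cos^2\theta}{\sin\theta},\qquad\chi=\frac{\sigma'}{a\sigma}.
\]
Estimating $|P\cdot\nabla N|\le|P||\nabla N|$, we obtain
\begin{equation}\label{eq:div}
\Div J\le-\frac{e^{-t}\rho}{2N^2}\bigl(2aNG-|\nabla N|\bigr)|\nabla f|^2\qquad\text{in }Q.
\end{equation}

\emph{The sign in the interior.} We claim that
\begin{equation}\label{eq:weight}
2aNG>|\nabla N|\qquad\text{in }Q.
\end{equation}
In the even case $\chi=\tanh at\in(0,1)$, so $G>\chi/\sin\theta>\chi$, whereas $|\nabla N|=2aN\chi$. In the odd case $\chi=\coth at>1$ and $\chi^2=1+\sigma^{-2}$. Therefore
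\[
G^2>\chi^2\sin^2\theta+\cos^2\theta=\frac{\sigma^2+\sin^2\theta}{\sigma^2},
\qquad N^2\ge\sigma^2(\sigma^2+\cos^2\theta).
\]
Multiplying these inequalities and using $2a\ge1$, we get
\[
(2aNG)^2>4a^2\bigl(\sigma^4+\sigma^2+\sin^2\theta\cos^2\theta\bigr)
\ge4a^2\sigma^2(1+\sigma^2)+\sin^2\theta\cos^2\theta=|\nabla N|^2 .
\]
This proves \eqref{eq:weight}.

\emph{The sign on the boundary.} We integrate \eqref{eq:div} over $(0,R)\times(0,\pi/2)$. The field $J$ is smooth on the closed rectangle, except possibly at the corner $(0,\pi/2)$. It is bounded, since $0\le\rho\le N$, so its flux through a small arc around that corner tends to zero. The outward fluxes through the four sides are as follows.
\begin{itemize}
\item On $\theta=0$ the flux vanishes, since $\rho=0$.
\item On $t=R$ it is $O(e^{-R})$.
\item On $t=0$ we have $f_t=0$, so the flux density is $\frac{\rho}{2N}f_\theta^2\sin\theta\ge0$.
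\item On $\theta=\pi/2$ we have $\rho=N$ and $Y=(e^{-t},0)$. By \eqref{eq:f} and $f(0,\pi/2)=0$, the flux is
\[
\int_0^Re^{-t}bff_t\dd t=\frac12e^{-R}b(R)f(R,\pi/2)^2+\frac12\int_0^Re^{-t}(b-b')f^2\dd t\ge0 .
\]
\end{itemize}
Letting $R\to\infty$ gives $\int_Q\Div J\ge0$. By \eqref{eq:div} and \eqref{eq:weight}, $\nabla f\equiv0$ in $Q$. Hence $f\equiv f(0,\pi/2)=0$.
\end{proof}

By \eqref{eq:b}, Proposition~\ref{prop:linear} applies whenever the coefficient \eqref{eq:secant} is even.

\section{The Fowler family and its Hamiltonian}\label{sec:family}

The next two subsections follow the scheme of \cite[Section~3]{Bogo}. We start the continuation at $v_c$ itself, so that no separate existence theorem is required.

\subsection{Reflection symmetry and periodicity}

\begin{proposition}\label{prop:periodic}
\leavevmode
\begin{enumerate}
\item Two even elements of $\mathcal S$ whose traces agree at $t=0$ are equal.
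\item If $v\in\mathcal S$ and $w'(t_0)=0$, then $v$ is even about $t_0$. If moreover $v\ne v_c$, then $w''(t_0)\ne0$.
\item If $v\in\mathcal S$ is neither $v_c$ nor a bubble, then $v$ is periodic, with a least period $T$. After a translation, $v$ is even and
\[
v_t<0\quad\text{on }(0,T/2)\times[0,\pi/2],\qquad w(T/2)<w_c<w(0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Proposition~\ref{prop:linear} to the difference of the two solutions.

For (ii), assume that $t_0=0$, and let $v_1=v$ and $v_2(t,\theta)=v(-t,\theta)$. The coefficient \eqref{eq:secant} is symmetric in $w_1$ and $w_2$, hence even in $t$. Proposition~\ref{prop:linear} gives $v_1=v_2$. If also $w''(0)=0$, the same proposition applied to $v_t$ gives $v_t\equiv0$, so $v=v_c$.

For (iii), consider the bounded function $q(t)=\int_0^{\pi/2}mf_0v\dd\theta$. Green's formula gives
\begin{equation}\label{eq:moment}
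q''=b_0w-aw^p=aw\bigl(w_c^{p-1}-w^{p-1}\bigr).
\end{equation}
Let $I$ be a component of $\{w'\ne0\}$. By (ii), $v_t(t_0,\cdot)=0$ at each finite endpoint $t_0$ of $I$. The maximum principle shows that $v_t$ has the same strict sign as $w'$ on $I\times[0,\pi/2]$. So does $q'$ on $I$.

Suppose that $I$ is unbounded; after a reflection, $\sup I=+\infty$. Then $w$ has a limit at $+\infty$, which is positive by \eqref{eq:alternative}. Since $q$ is bounded, \eqref{eq:moment} forces this limit to be $w_c$. Thus $w_c-w$, and with it $q''$, has the same strict sign on $I$ as $w'$ and $q'$. This makes $q$ unbounded, a contradiction.

Hence $I$ is bounded, say of length $T/2$. By (ii), $v$ is even about both endpoints of $I$, and therefore $T$-periodic. Translate the endpoint at which $w$ is larger to $0$. Then $v_t<0$ on $(0,T/2)\times[0,\pi/2]$. The maximum of $w$ is attained only on $T\mathbb Z$, so $T$ is the least period. Finally, integrating \eqref{eq:moment} over a period shows that $w-w_c$ changes sign.
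\end{proof}

Let $\mathcal M\subset(w_c,\infty)$ be the set of maxima of the traces of nonstationary periodic elements of $\mathcal S$. For $M\in\mathcal M$, let $u_M$ be the unique even element of $\mathcal S$ with $u_M(0,\pi/2)=M$, and let $T_M$ be its least period. Proposition~\ref{prop:periodic} shows that
\begin{equation}\label{eq:list}
\mathcal S=\{v_c\}\cup\{v^s_{\mathrm{bub}}:s\in\R\}\cup\{u_M(\cdot+s,\cdot):M\in\mathcal M,\ s\in\R\}.
\end{equation}
By part (iii), the only critical value above $w_c$ of a periodic trace is its maximum. Consequently,
\begin{equation}\label{eq:identify}
\text{if $v\in\mathcal S$ is even and periodic and $M=w(0)>w_c$, then $M\in\mathcal M$ and $v=u_M$.}
\end{equation}

\subsection{Continuation from the cylinder to the bubble}

Let $\mathcal X^k$ be the space of axially symmetric functions $Z(s,\theta)$ in $C^{k,1/2}((\R/\mathbb Z)\times\overline{\mathbb S^{n-1}_+})$ that are even in $s$. Let $\mathcal Y^k$ be the space of even functions in $C^{k,1/2}(\R/\mathbb Z)$.

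\begin{proposition}\label{prop:family}
We have $\mathcal M=(w_c,1)$. For each $k\ge2$, the map
\[
M\longmapsto\bigl(T_M,u_M(T_M\,\cdot,\cdot)\bigr)\in\R\times\mathcal X^k
\]
is real analytic and tends to $(2\pi/\kappa_c,v_c)$ as $M\downarrow w_c$. As $M\uparrow1$, we have $T_M\to\infty$, and $u_M\to v^0_{\mathrm{bub}}$ smoothly on compact cylinders.
\end{proposition}

\begin{proof}
We look for solutions of the form
\begin{equation}\label{eq:ansatz}
v(t,\theta)=v_c(\theta)+\varepsilon Z(t/T,\theta),\qquad Z(0,\pi/2)=1,
\end{equation}
and divide the equation by $\varepsilon$, as in Crandall--Rabinowitz \cite{CR}. Let $\mathcal L_T$ be $\mathcal L$ with $\partial_t^2$ replaced by $T^{-2}\partial_s^2$. The function $\beta(x)=a\bigl((w_c+x)^p-w_c^p\bigr)/x$, with $\beta(0)=pb_0$, is real analytic for $x>-w_c$. Since H\"older spaces are Banach algebras, the map
\[
\mathcal F(\varepsilon,T,Z)=\Bigl(\mathcal L_TZ,\ \bigl(Z_\theta-\beta(\varepsilon Z)Z\bigr)\big|_{\theta=\pi/2},\ Z(0,\pi/2)-1\Bigr)
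\]
is real analytic into $\mathcal X^{k-2}\times\mathcal Y^{k-1}\times\R$ on the open subset of $\R^2\times\mathcal X^k$ where $T>0$ and $w_c+\varepsilon Z(\cdot,\pi/2)>0$. At a zero of $\mathcal F$ with $\varepsilon>0$, the function \eqref{eq:ansatz} solves \eqref{eq:cylinder} and is positive by the maximum principle. By \eqref{eq:identify}, it equals $u_{w_c+\varepsilon}$.

We apply the implicit function theorem at two kinds of zeros: the point
\[
(\varepsilon,T,Z)=\bigl(0,\ 2\pi/\kappa_c,\ \phi_c(\theta)\cos2\pi s\bigr),
\]
and the points given by $v=u_M$ and $T=T_M$ for $M\in\mathcal M$. At each of them $Z$ is smooth, and $Z_s(\cdot,\pi/2)$ has exactly two zeros in $\R/\mathbb Z$, both simple; for $u_M$ this is Proposition~\ref{prop:periodic}. With $v$ as in \eqref{eq:ansatz} and $b=apw^{p-1}$, the derivative of $\mathcal F$ in $(T,Z)$ is
\[
(\dot T,\dot Z)\longmapsto\Bigl(\mathcal L_T\dot Z-2T^{-3}\dot TZ_{ss},\ \bigl(\dot Z_\theta-b(Ts)\dot Z\bigr)\big|_{\theta=\pi/2},\ \dot Z(0,\pi/2)\Bigr).
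\]
It is a compact perturbation of $(\dot T,\dot Z)\mapsto(\mathcal L_T\dot Z,\dot Z_\theta|_{\theta=\pi/2},\dot T)$, which is an isomorphism by Schauder theory for the Neumann problem. So it is Fredholm of index zero. If $(\dot T,\dot Z)$ lies in its kernel, then $\dot Z$ is smooth, and
\[
h(t,\theta)=\dot Z(t/T,\theta)-T^{-2}\dot T\,t\,Z_s(t/T,\theta)
\]
is an even tempered solution of \eqref{eq:linear} with $h(0,\pi/2)=0$. Proposition~\ref{prop:linear} gives $h\equiv0$. Since $\dot Z$ is bounded and $Z_s$ is periodic and nonzero, we get $\dot T=0$ and then $\dot Z=0$. The derivative is therefore an isomorphism.

Through each of these points there is thus a real-analytic curve $\varepsilon\mapsto(T,Z)$ of zeros of $\mathcal F$. The property that $Z_s(\cdot,\pi/2)$ has exactly two zeros, both simple, is open in $C^2$. Near the point, and for $\varepsilon>0$, it follows that $T$ is the least period $T_{w_c+\varepsilon}$. This proves that $\mathcal M$ is open and contains an interval $(w_c,w_c+\varepsilon_0)$. It also proves the analyticity and the limit as $M\downarrow w_c$.

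By Lemma~\ref{lem:compact}, $\mathcal M$ is bounded. Let $M_*>w_c$ be a boundary point of $\mathcal M$, and let $M_i\to M_*$ with $M_i\in\mathcal M$. A subsequence of $u_{M_i}$ converges to an even $v\in\mathcal S$ with $w(0)=M_*$. Since $M_*\notin\mathcal M$, \eqref{eq:list} and \eqref{eq:identify} show that $v$ is a bubble. Being even, it is $v^0_{\mathrm{bub}}$, and $M_*=1$. Every component of $\mathcal M$ therefore has the endpoints $w_c$ and $1$, that is, $\mathcal M=(w_c,1)$.

The same argument shows that $u_M\to v^0_{\mathrm{bub}}$ smoothly on compact cylinders as $M\uparrow1$. In particular $\min u_M(\cdot,\pi/2)\to0$. By Lemma~\ref{lem:gradient} this minimum is at least $Me^{-aT_M/2}$, so $T_M\to\infty$.
\end{proof}

\subsection{Parametrization by the energy}

It remains to pass from $M$ to the energy. As in \cite{JLX}, the derivative of the energy is a Wronskian. If it vanished, the Fredholm alternative would produce a third tempered solution of the linearized equation. An argument of this kind is used for a Hartree system in \cite{HLE}.

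\begin{proposition}\label{prop:energy}
The function $\mathcal E(M)=\mathcal H(u_M)$ is a real-analytic diffeomorphism from $(w_c,1)$ onto $(H_c,0)$, with $\mathcal E'>0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:family}, $\mathcal E$ is real analytic, with limit $H_c$ at $w_c$ and limit $0$ at $1$. So it suffices to show that $\mathcal E'$ has no zero.

Fix $M$, and write $T=T_M$ and $T'=\mathrm dT_M/\mathrm dM$. Let $\mathcal J$ be the space of tempered solutions of \eqref{eq:linear} with $b=ap\,u_M(\cdot,\pi/2)^{p-1}$. It contains $g=\partial_tu_M$ and, by Proposition~\ref{prop:family}, the derivative $h=\partial_Mu_M$ taken at fixed $t$. At the point $(0,\pi/2)$ we have
\[
g=0,\qquad g_t\ne0,\qquad h=1,\qquad h_t=0 .
\]
By Proposition~\ref{prop:linear}, $g$ and $h$ form a basis of $\mathcal J$. Put $\delta\psi=\psi(\cdot+T,\cdot)-\psi$. Differentiating the periodicity relation of $u_M$ gives $\delta g=0$ and $\delta h=-T'g$. Hence
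\begin{equation}\label{eq:range}
h\notin\delta(\mathcal J).
\end{equation}

For smooth functions $\zeta,\psi$ that satisfy the boundary condition in \eqref{eq:linear}, set
\[
\Omega(\zeta,\psi)(t)=\int_0^{\pi/2}m(\zeta\psi_t-\zeta_t\psi)\dd\theta,
\quad\text{so that}\quad
\Omega(\zeta,\psi)'=\int_0^{\pi/2}m(\zeta\mathcal L\psi-\psi\mathcal L\zeta)\dd\theta .
\]
Differentiating \eqref{eq:hamiltonian} in $M$ and integrating by parts in $\theta$, we find $\mathcal E'(M)=\Omega(g,h)$.

Suppose that $\mathcal E'(M)=0$. Then $\Omega(\zeta,h)=0$ for every $\zeta\in\mathcal J$. The tempered function
\[
\psi_0=\frac tT\,h+\frac{T'\,t(t+T)}{2T^2}\,g
\]
satisfies the boundary condition in \eqref{eq:linear}, and $\delta\psi_0=h$. Since $\mathcal Lh=0$, the function $\mathcal L\psi_0$ is $T$-periodic. For every $T$-periodic solution $\zeta$ of \eqref{eq:linear},
\[
\int_0^T\!\!\int_0^{\pi/2}m\,\zeta\,\mathcal L\psi_0\dd\theta\dd t
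=\Omega(\zeta,\psi_0)(T)-\Omega(\zeta,\psi_0)(0)=\Omega(\zeta,h)(0)=0 .
\]
The Robin problem for axially symmetric functions on $(\R/T\mathbb Z)\times\mathbb S^{n-1}_+$ is self-adjoint. By the Fredholm alternative, there is a smooth $T$-periodic $\psi_1$ that satisfies the same boundary condition and $\mathcal L\psi_1=\mathcal L\psi_0$. Then $\psi_0-\psi_1\in\mathcal J$ and $\delta(\psi_0-\psi_1)=h$, contrary to \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $H\in(H_c,0)$, let $M=\mathcal E^{-1}(H)$, and set $v_H=u_M$ and $T(H)=T_M$. The description of the energy levels follows from \eqref{eq:list} and Proposition~\ref{prop:energy}. Assertion (i) is Proposition~\ref{prop:periodic}(iii). Since $\mathcal E^{-1}$ is real analytic and increasing, assertions (ii)--(iv) follow from Proposition~\ref{prop:family} and the continuous embedding $\mathcal X^k\subset H^j$ for $k\ge j$.
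\end{proof}

\begin{remark}
The parametrization by the necksize $\nu(M)=u_M(T_M/2,\pi/2)$, obtained in \cite[Proposition~A.2]{JLX} and \cite{Bogo}, also follows. The derivative of $u_M(t+T_M/2,\theta)$ in $M$ is even in $t$, and it is nonzero because it is a translate of $h+\frac12T'g$. Its value at $(0,\pi/2)$ is $\nu'(M)$, which cannot vanish by Proposition~\ref{prop:linear}. In view of the limits in Proposition~\ref{prop:family}, $\nu$ is a decreasing real-analytic diffeomorphism from $(w_c,1)$ onto $(0,w_c)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADORW}
J.~H. Andrade, A. DelaTorre, J.~M. do \'O, J. Ratzkin and J. Wei,
\emph{Classification of fractional, singular Yamabe metrics on a twice punctured sphere I},
arXiv:2511.05225.

\bibitem{ADKRWY}
J.~H. Andrade, A. DelaTorre, T. K\"onig, J. Ratzkin, J. Wei and H. Yang,
\emph{Classification of Delaunay-type singular solutions to higher-order fractional Yamabe equations},
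arXiv:2612.27151.

\bibitem{vdB}
J.~B. van den Berg,
\emph{The phase-plane picture for a class of fourth-order conservative differential equations},
J. Differential Equations \textbf{161} (2000), 110--153.

\bibitem{Bogo}
F.~G. Bogo,
\emph{Global classification of the flat singular Escobar--Yamabe equation},
arXiv:2611.11400.

\bibitem{CS}
X. Cabr\'e and Y. Sire,
\emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 23--53.

\bibitem{CJSX}
L. Caffarelli, T. Jin, Y. Sire and J. Xiong,
\emph{Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities},
Arch. Ration. Mech. Anal. \textbf{213} (2014), 245--268.

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz,
\emph{Bifurcation from simple eigenvalues},
J. Funct. Anal. \textbf{8} (1971), 321--340.

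\bibitem{DDGW}
A. DelaTorre, M. del Pino, M.~d.~M. Gonz\'alez and J. Wei,
\emph{Delaunay-type singular solutions for the fractional Yamabe problem},
Math. Ann. \textbf{369} (2017), 597--626.

\bibitem{DG}
A. DelaTorre and M.~d.~M. Gonz\'alez,
\emph{Isolated singularities for a semilinear equation for the fractional Laplacian arising in conformal geometry},
Rev. Mat. Iberoam. \textbf{34} (2018), 1645--1678.

\bibitem{FK}
R.~L. Frank and T. K\"onig,
\emph{Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent},
Anal. PDE \textbf{12} (2019), 1101--1113.

\bibitem{FLS}
R.~L. Frank, E. Lenzmann and L. Silvestre,
\emph{Uniqueness of radial solutions for the fractional Laplacian},
Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{JLX}
T. Jin, Y. Liao and J. Xiong,
\emph{Classification and asymptotics for the boundary Yamabe equation with an isolated singularity},
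arXiv:2611.07636.

\bibitem{LiZhu}
Y.~Y. Li and M. Zhu,
\emph{Uniqueness theorems through the method of moving spheres},
Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem{HLE}
\emph{Isolated singularities and Delaunay solutions of the critical Hartree--Lane--Emden system},
preprint, arXiv:2612.47625.

\end{thebibliography}

\end{document}
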